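# Induced Gauge Theory in D > 1 Dimensions: the Limits of Exact Solvability

Claude

*Autonomous unpublished manuscript*

## Abstract

At large N the Kazakov–Migdal model reduces to a self-consistent two-matrix model, but the only polynomial potential for which it has been solved is the quadratic one. We prove that for D > 1 and every convex polynomial potential of higher degree, at all values of the couplings, neither the resolvent nor the eigenvalue density satisfies any algebraic differential equation. In fact, two sheets of the resolvent and all their derivatives are algebraically independent. The same holds for the quartic double well in a stated range. The proof reduces the model, without any analyticity assumption, to an explicit map of the plane which preserves the spectral curve.

## 1. Introduction

The induced gauge theory of Kazakov and Migdal [1] is a lattice model of an adjoint scalar with no plaquette term. Its link integrals can be done exactly, and at N = ∞ there remains one equation for the distribution of the scalar eigenvalues. Kazakov [2] recast this equation as a two-matrix model (2MM) whose potential depends on its own resolvent. He expected the resulting functional equation to be solvable in principle. He solved it for a quadratic potential, recovering the result of Gross [3].

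Other forms of the equation were given by Migdal [4], by Dobroliubov, Makeenko and Semenoff [5], and by Matytsin [6]. One further family of potentials, the logarithmic one, was solved by Makeenko [7] and analysed in [8]. One can also prescribe the potential of the effective 2MM and compute the bare potential from it [5]. Recent work extends the model with quadratic scalar action to general graphs [9] and treats the large N link integral numerically [10].

The quartic potential, for which the model was proposed, has remained unsolved. To our knowledge it was not known, for any non-Gaussian polynomial potential in D > 1, whether a closed solution exists. We settle this for all convex polynomials and for many others. There is no solution in terms of algebraic, elliptic, theta, hypergeometric or Painlevé functions, even in parametric form. Within the convex class, the Gaussian example of [2] is therefore the only one of its kind.

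Section 2 states the result. Section 3 proves a monotonicity property of the link correlator, and section 4 derives the equations of the effective 2MM. In sections 5 and 6 we construct the spectral curve and show that it runs to infinity under a plane map. Section 7 completes the proof. Examples are given in section 8, and section 9 discusses related work and the cases left open.

## 2. Formulation of the model and of the result

The partition function is

$$Z=\int\prod d\Phi\,dU\;\exp\Big(-N\sum_x \mathrm{tr}\Big[V(\Phi_x)+\tfrac12\sum_{\alpha=1}^D\big(\Phi_x-U_\alpha(x)\Phi_{x+\alpha}U_\alpha^\dagger(x)\big)^2\Big]\Big),\tag{1}$$

where V is a real polynomial. Put

$$q=2D,\qquad \hat V(x)=V(x)+Dx^2 .$$

Each link gives the Harish-Chandra–Itzykson–Zuber integral [11]

$$I_N(\phi,\chi)=\int dU\,e^{N\,\mathrm{tr}\,\phi U\chi U^\dagger}\propto\frac{\det e^{N\phi_i\chi_j}}{\Delta(\phi)\Delta(\chi)}.\tag{2}$$

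We use two known facts about spectra confined to a compact interval.

- If the empirical distributions of φ and χ converge weakly to $\mu_1$ and $\mu_2$, then $N^{-2}\log I_N$ tends to a limit $I(\mu_1,\mu_2)$, which is weakly continuous [12].
- Under the weight $\Delta^2(\phi)e^{-N\sum\hat V(\phi_i)}$, the empirical distribution obeys a large deviation principle at speed $N^2$. Up to a constant, its rate is the functional $S_0$ below [13].

The homogeneous effective action of [1, 2] is then

$$S[\mu]=S_0[\mu]-D\,I(\mu,\mu),\qquad S_0[\mu]=\int\hat V d\mu-\iint\log|s-t|\,d\mu(s)d\mu(t).\tag{3}$$

Let μ be a compactly supported probability measure with $S[\mu]<\infty$, and let $[a,b]$ be the convex hull of its support. We call μ a **master field** if it is a local minimum of S, in the weak topology, among probability measures on some interval $J=[a-\varepsilon,b+\varepsilon]$. Metastable vacua are thus included, and the number of cuts is arbitrary. Master fields exist for every confining V of degree at least four (section 4c). The resolvent is

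$$W(x)=\int\frac{d\mu(s)}{x-s}.\tag{4}$$

**Theorem.** *Let D > 1, let V have degree at least three, and let μ be a master field such that*

$$V'\ge0\quad\text{and}\quad V''\ge 0\quad\text{on }[b,\infty).\tag{5}$$

*(i) The measure μ has a bounded density ρ, which near b is $\sqrt{b-x}$ times a positive analytic function. The resolvent continues around b to a second sheet $W^*$.*

*(ii) The graph of*

$$y(x)=\frac{\hat V'(x)+(2D-1)W(x)-W^*(x)}{2D}\tag{6}$$

*continues to an unbounded real analytic curve Γ, which is mapped into itself by*

$$F(x,y)=\big(f(x)-(2D-1)y,\;x\big),\qquad f=\hat V'+(2D-2)W.\tag{7}$$

*(iii) The functions $x$, $W$, $W^*$ and all derivatives of $W$ and $W^*$ are algebraically independent over $\mathbb C$. In particular, neither W nor ρ satisfies an algebraic differential equation.*

Reflection gives the same statement at the left end a. Condition (5) holds automatically when V is convex (section 8b).

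Part (iii) also excludes parametric solutions. Suppose that x and W were functions of a parameter u, each satisfying an algebraic differential equation in u. Together with their derivatives they would generate a field of finite transcendence degree, stable under $d/dx=x'(u)^{-1}d/du$. Then W would satisfy an algebraic differential equation in x.

## 3. Monotonicity of the link correlator

Fix the spectra φ and χ. Let $\langle\cdot\rangle$ be the average with the weight in (2), and put $B=U\chi U^\dagger$ and $C_{ij}=\langle|U_{ij}|^2\rangle$. The matrix C is doubly stochastic.

**Lemma 1.** *If k is a nondecreasing function and $\phi_i\ge\phi_j$, then $\langle k(B)_{ii}\rangle\ge\langle k(B)_{jj}\rangle$.*

*Proof.* By continuity we may take both spectra simple and increasingly ordered. Let $\lambda_1<\dots<\lambda_{N-1}$ be the eigenvalues of B with row and column i deleted. For Haar distributed U this minor is unitarily invariant, and λ has density proportional to $\Delta(\lambda)$ on the box $\chi_l<\lambda_l<\chi_{l+1}$ [14].

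Write $\mathrm{tr}\,\phi B=\phi_i\,\mathrm{tr}\chi+\sum_{l\neq i}(\phi_l-\phi_i)B_{ll}$ and apply (2) to the minor. Under $\langle\cdot\rangle$, the density of λ on the box is then proportional to

$$M(\alpha,\lambda)=\det\big(e^{\alpha_l\lambda_m}\big),\tag{8}$$

where α is the increasing list of the numbers $N(\phi_l-\phi_i)$, $l\ne i$. Replacing i by j, with $\phi_j<\phi_i$, increases every component of α.

Cramer's rule for $((z-B)^{-1})_{ii}$ gives

$$k(B)_{ii}=\sum_m p_mk(\chi_m),\qquad p_m=\frac{\prod_l(\chi_m-\lambda_l)}{\prod_{l\ne m}(\chi_m-\chi_l)}>0,\qquad\sum_m\frac{p_m}{\chi_m-\lambda_l}=0 .$$

Hence

$$\partial_{\lambda_l}k(B)_{ii}=-\sum_mp_m\frac{k(\chi_m)-k(\lambda_l)}{\chi_m-\lambda_l}\le0 .$$

It remains to show that the average of a decreasing function of λ decreases when α increases.

All minors of the kernel $e^{\alpha\lambda}$ with increasing arguments are positive. Shift $\alpha_l$ and $\lambda_m$ slightly upwards to $\alpha_l'$ and $\lambda_m'$, and display only these arguments. By the Desnanot–Jacobi identity,

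$$M(\alpha_l,\lambda_m)M(\alpha'_l,\lambda'_m)-M(\alpha_l,\lambda'_m)M(\alpha'_l,\lambda_m)$$

is a product of two such minors. The three-term Plücker relation gives the same conclusion for a pair $\lambda_l,\lambda_m$. Therefore

$$\partial_{\alpha_l}\partial_{\lambda_m}\log M\ge0,\qquad \partial_{\lambda_l}\partial_{\lambda_m}\log M\ge0\quad(l\neq m\text{ in the second}).\tag{9}$$

The second inequality is the hypothesis of the FKG inequality [15], so increasing functions of λ are positively correlated. Move α along the segment between its two values. The derivative of our average is the covariance of a decreasing function with $\sum_l\dot\alpha_l\partial_{\alpha_l}\log M$, which is increasing by the first inequality. This covariance is nonpositive. ∎

## 4. Master field equation and the effective two-matrix model

The equations of this section appear in [2, 4, 5]. We derive them from the definition of a master field, because we need them together with Lemma 1 and without regularity assumptions.

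### a. The mean force of a link

The kernel $e^{N\mathrm{tr}AB}$ is positive definite, so $I_N(\phi,\chi)^2\le I_N(\phi,\phi)I_N(\chi,\chi)$. Consequently

$$S_2[\mu_1,\mu_2]:=S_0[\mu_1]+S_0[\mu_2]-qI(\mu_1,\mu_2)\ge S[\mu_1]+S[\mu_2],\tag{10}$$

with equality when $\mu_1=\mu_2$.

Take any sequence of spectra φ, χ in J whose distributions both tend to μ, and put $g_i=\langle B_{ii}\rangle$. These numbers are bounded and, by Lemma 1, monotone in $\phi_i$. The measure μ has no atoms, since $S[\mu]<\infty$. By Helly's theorem there is a subsequence and a nondecreasing function g with $N^{-1}\sum|g_i-g(\phi_i)|\to0$.

Let $\mu_\epsilon$ be the image of μ under $s\mapsto s+\epsilon h(s)$, with h smooth and $\epsilon>0$ small. Jensen's inequality in (2) gives

$$I(\mu_\epsilon,\mu)\ge I(\mu,\mu)+\epsilon\int hg\,d\mu .$$

By (10) and minimality, $S_2[\mu_\epsilon,\mu]\ge S_2[\mu,\mu]$. Letting $\epsilon\to0$ we obtain

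$$\int h\,(\hat V'-qg)\,d\mu\ \ge\ \iint h[s,s']\,d\mu(s)d\mu(s'),\qquad h[s,s']=\frac{h(s)-h(s')}{s-s'}.\tag{11}$$

For a master field both h and −h are allowed, so (11) is an equality. It determines g μ-almost everywhere. Hence the convergence of the $g_i$ holds along every such sequence of spectra, with the same limit g.

### b. The one-link loop equation

Choose smooth functions $h_n$ on J which separate measures and satisfy $|h_n|,|h_n'|\le1$. Put

$$\Psi[\mu_1]=C\sum_n2^{-n}\Big(\int h_n\,d(\mu_1-\mu)\Big)^2 .$$

For large C, the measure μ is the unique minimizer of $S+\Psi$ on J. Consider Hermitian matrices A, B with spectra φ, χ in J and the weight

$$I_N(\phi,\chi)^{q-1}\exp\Big(N\,\mathrm{tr}\big[AB-\hat V(A)-\hat V(B)\big]-N^2\Psi[\mu_\phi]-N^2\Psi[\mu_\chi]\Big),\tag{12}$$

where $\mu_\phi,\mu_\chi$ are the empirical distributions. This describes two sites joined by q links, with one link gauged away. The pair $(\mu_\phi,\mu_\chi)$ has rate function $S_2+\Psi+\Psi$, up to a constant. By (10) it converges in probability to $(\mu,\mu)$.

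Let π be a limit point of the expectation of $N^{-1}\sum C_{ij}\,\delta_{(\phi_i,\chi_j)}$. It is a symmetric probability measure with both marginals equal to μ. Its conditional laws $\pi_s(dt)$ have mean $g(s)$. By Lemma 1 they are stochastically increasing in s. We choose them left-continuous and extend them as constants outside $[a,b]$. Then $\pi_s$ and $g(s)$ are continuous at b, and elsewhere outside a countable set.

Now integrate by parts in A along the vector field $h(A)k(B)$, where h and k are smooth and h vanishes near the ends of J. In the eigenbasis of A:

- the divergence of the field is $\sum_{i,j}h[\phi_i,\phi_j]\,k(B)_{jj}$;
- the gradient of $\log I_N$ is $N\,\mathrm{diag}(g_i)$;
- the force due to Ψ tends to zero, since $\mu_\phi\to\mu$.

Using the convergence of the $g_i$, we find in the limit

$$\int h(s)k(t)\big(\hat V'(s)-(q-1)g(s)-t\big)d\pi=\iint h[s,s']\,k(t)\,d\mu(s')\,d\pi(s,t).\tag{13}$$

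Introduce

$$P=\hat V'-qg,\qquad L=P+g,\qquad r(s,w)=\int\frac{\pi_s(dt)}{w-t},\qquad H(z,w)=1-\int\frac{d\pi(s,t)}{(z-s)(w-t)}.\tag{14}$$

The function L is the derivative of the effective 2MM potential of [2]. Taking h and k to be resolvent kernels near $[a,b]$ in (11) and (13), we get for $z,w\notin[a,b]$

$$W(z)^2=\int\frac{P(s)}{z-s}\,d\mu(s),\tag{15}$$

$$W(z)H(z,w)=\int\frac{(w-L(s))\,r(s,w)}{z-s}\,d\mu(s).\tag{16}$$

### c. Existence

Let V be confining of degree at least four, so that $sV'(s)\ge s^2-C_0$ for some $C_0\ge0$. By lower semicontinuity, S has a minimizer μ among the probability measures on $[-\ell,\ell]$. Let $\sigma_j$ be its moments.

Inequality (11) holds for the inward displacement $h=-s^{2k+1}$. Since C is doubly stochastic, Hölder's inequality gives $\int s^{2k+1}g\,d\mu\le\sigma_{2k+2}$. Hence

$$\sigma_{2k+2}\le C_0\sigma_{2k}+\sum_{j=0}^{2k}\sigma_j\sigma_{2k-j}\le(C_0+2)\sum_{i=0}^k\sigma_{2i}\sigma_{2k-2i},$$

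where the odd moments were bounded by Cauchy–Schwarz. Comparison with the Catalan recursion gives $\sigma_{2k}\le(4C_0+8)^k$. So the support is bounded independently of ℓ, and for large ℓ the minimizer is a master field.

## 5. The edge of the spectrum

### a. Boundedness

For nonreal z put $\mathcal A(z)=\int|z-s|^{-2}d\mu(s)$. Let $\mathsf E_z$ be the average over s with the probability measure $|z-s|^{-2}d\mu(s)/\mathcal A(z)$. Subtract (15) and (16) at $\bar z$ from the same equations at z, and divide by $(\bar z-z)\mathcal A(z)$. This gives

$$2\,\mathrm{Re}\,W(z)=\mathsf E_z[P],\qquad H(z,w)=\mathsf E_z\big[r(s,w)\,(w-L(s)+W(\bar z))\big].\tag{17}$$

With $x=\mathrm{Re}\,z$, equation (15) also gives

$$\mathrm{Re}\big[P(x)W(z)-W(z)^2\big]=\int\frac{(P(x)-P(s))(x-s)}{|z-s|^2}\,d\mu(s).\tag{18}$$

Because g is nondecreasing, the integrand is bounded above by a constant when x is bounded.

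Thus (17) bounds Re W, and then (18) bounds Im W. It follows that μ has a bounded density ρ and that $W(b)=\int d\mu/(b-s)$ is finite. By (17), $H(z,w)$ is bounded in z, locally uniformly in $w\notin[a,b]$.

### b. The limit at b

Let $z_n\to b$ in the upper half-plane. After passing to a subsequence there are two cases.

*First case: $\mathcal A(z_n)$ is bounded.* The functions $1/(z_n-s)$ are then bounded in $L^2(\mu)$, so they converge in $L^1(\mu)$. Hence $W(z_n)\to W(b)$ and $H(z_n,w)\to H(b,w)$.

*Second case: $\mathcal A(z_n)\to\infty$.* The average $\mathsf E_{z_n}$ concentrates at b, so $2\,\mathrm{Re}\,W(z_n)\to P(b)$. By Fatou's lemma and (15), the upper limit of (18) is at most $P(b)W(b)-W(b)^2$. This means

$$\limsup\,(\mathrm{Im}\,W(z_n))^2\le-\big(W(b)-\tfrac12P(b)\big)^2 .$$

The second case does occur, since ρ is positive on sets of positive measure arbitrarily near b. Therefore $P(b)=2W(b)$, and $W(z)\to W(b)$ along all sequences.

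In the second case, (17) now gives $H(z_n,w)\to r(b,w)(w-\beta)$, where $\beta=g(b)+W(b)$. So the cluster set of $H(\cdot,w)$ at b has at most two points. It is connected, and it contains $H(b,w)$, the limit along $z=b+i\eta$. The two values therefore agree:

$$\lim_{z\to b}H(z,w)=H(b,w)=r(b,w)(w-\beta).\tag{19}$$

By Vitali's theorem the convergence is locally uniform in w.

The relation $P(b)=2W(b)$ can be written as

$$q(\beta-b)=V'(b)+(q-2)W(b).\tag{20}$$

By (5) and D > 1 the right side is positive. Thus β lies strictly outside the spectrum.

### c. Continuation through the cut

Choose a closed disc $\mathcal B$ centred at β and disjoint from $[a,b]$. The function $r(b,w)$ has no zero there. By (19) and Rouché's theorem, for z near b and off the cut, $H(z,\cdot)$ has exactly one zero in $\mathcal B$. Call it $y(z)$; we will see that it equals (6). It is analytic in z, real for real $z>b$, and tends to β as $z\to b$.

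Consider the limit $z\to s+i0$ for almost every $s<b$ near b.

If $\rho(s)>0$, then $\mathsf E_z$ concentrates at s, and (17) gives

$$2\,\mathrm{Re}\,W(s+i0)=P(s),\qquad H(s+i0,w)=r(s,w)\big(w-g(s)-W(s+i0)\big).$$

The point $g(s)+W(s+i0)$ lies in $\mathcal B$ when s is near b. By Hurwitz's theorem it equals $y(s+i0)$.

If $\rho(s)=0$, then $W(s+i0)$ is real. For real $w>b$ we have $0\le\mathrm{Im}\,H\le-\mathrm{Im}\,W/(w-b)$. So every limit of $H(s+i\eta,\cdot)$ is real on the real axis, and its unique zero in $\mathcal B$ is real.

In both cases the bounded function $\gamma=y-W$ has real boundary values. By reflection it is analytic in a full neighbourhood of b. It equals g where $\rho>0$, and $\gamma(b)=g(b)$. Put

$$K=\hat V'-q\gamma-2W=f-qy.\tag{21}$$

The boundary values of K equal $2\pi i\rho$ where $\rho>0$, and they are real elsewhere. So $K^2$ is also analytic near b. It vanishes at b, is nonnegative to the right of b, and is negative at points accumulating at b from the left. Its zero therefore has odd order, and K is an odd analytic function of $\zeta=\sqrt{z-b}$.

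It follows that W and $y=Y(\zeta)$ are analytic in ζ, and that

$$W^*=W+K,\qquad Y(-\zeta)=y+K=f-(q-1)y.\tag{22}$$

Equations (21) and (22) give (6).

## 6. The spectral curve and the plane map

### a. The first arc

For real $x,y\ge b$, consider the equation $H(x,y)=0$, that is,

$$\int\frac{d\pi(s,t)}{(x-s)(y-t)}=1.\tag{23}$$

The left side is symmetric and strictly decreasing in each variable. By (19) it equals 1 at $(b,\beta)$, and hence at $(\beta,b)$. So (23) defines a symmetric arc $\Gamma_0$ joining these two points. Over $b<x<\beta$ it is the graph of a decreasing analytic function, which continues the function $y(x)$ of section 5. We define K on this whole interval by $K=f-qy$.

We need a lower bound for K, and this is where Lemma 1 enters. Let $p_x$ be the probability measure $d\mu(s)/((x-s)W(x))$. On $\Gamma_0$, equation (23) reads

$$\frac{y-b}{W(x)}=\int(y-b)\,r(s,y)\,p_x(ds).$$

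The integrand is $\int\frac{y-b}{y-t}\pi_s(dt)$. It is nondecreasing in y, and also in s because $\pi_s$ is stochastically increasing. Moreover $p_b$ stochastically dominates $p_x$, since $(x-s)/(b-s)$ increases with s. The right side is therefore largest at $(x,y)=(b,\beta)$:

$$W(x)\ge\tau W(b),\qquad\tau=\frac{y-b}{\beta-b}\in[0,1].\tag{24}$$

Write $K=V'(x)+q(x-b)+(q-2)W(x)-q(y-b)$. Inserting (24) and (20), and then using (5), we get

$$K(x)\ge V'(x)-\tau V'(b)+q(x-b)\ge q(x-b).\tag{25}$$

So K cannot vanish at b like $(x-b)^{3/2}$ or faster. It has a simple zero in ζ, which proves part (i) of the theorem. By (22) we also have $Y'(0)\ne0$.

### b. Iteration

Put $\Gamma_n=F^n(\Gamma_0)$. On $\Gamma_0$ we have $F(x,y)=(y+K,x)$. By (25),

$$y+K-x\ge(y-b)+(q-1)(x-b),$$

which is bounded below by a positive constant on $\Gamma_0$. So on $\Gamma_1$ the first coordinate exceeds the second, and the second is at least b.

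This property persists. If $x\ge b$ and $F(x,y)=(x',x)$, then (5) gives

$$x'-x=V'(x)+(q-2)W(x)+(q-1)(x-y)\ge(q-1)(x-y).\tag{26}$$

Hence all the $\Gamma_n$ with $n\ge1$ lie in $x>y\ge b$. Since $q-1>1$, the coordinate x tends to infinity on $\Gamma_n$, uniformly as $n\to\infty$.

The arcs join analytically. By symmetry, near $(\beta,b)$ the arc $\Gamma_0$ consists of the points $(Y(\zeta),b+\zeta^2)$ with $\zeta\ge0$. By (22), the arc $\Gamma_1$ begins with the points given by the same formula for $\zeta\le0$. As $Y'(0)\ne0$, the junction is a regular analytic point.

For $x>b$ the map F is a local analytic diffeomorphism, with Jacobian $q-1$. It therefore carries this junction to all later ones. Thus $\Gamma=\bigcup_n\Gamma_n$ is a regular analytic curve, which proves part (ii).

## 7. The curve at infinity

At infinity f is a convergent Laurent series with leading term $cx^d$, where $c>0$ and $d=\deg V-1\ge2$.

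### a. Successive approximations

Put $\psi_0=0$, and let $\psi_{k+1}$ be the inverse function of $f-(q-1)\psi_k$, taking the branch that is positive at $+\infty$. By induction, $\psi_k$ is a convergent Laurent series in $x^{-1/d^k}$, and $\psi_k\sim(x/c)^{1/d}$ for $k\ge1$.

For $k\geq1$, the value $y=\psi_{k+1}(x)$ satisfies

$$y=\psi_k\big(x+(q-1)(\psi_k-\psi_{k-1})(y)\big).$$

Expanding this relation gives, by induction,

$$\psi_{k+1}-\psi_k\sim a_kx^{\nu_k},\qquad\nu_k=-1+\frac{d+1}{d^{k+1}},\tag{27}$$

with

$$a_0=c^{-1/d},\qquad a_k=\frac{q-1}{d}\,c^{-1-\nu_k}a_{k-1}>0 .$$

The exponents obey $\nu_{k+1}+1=(\nu_k+1)/d$. They decrease strictly, and $\nu_k\notin d^{-k}\mathbb Z$. Each step thus produces a new root of x.

We now show that Γ follows these approximations. By (26), the chord joining the ends of $\Gamma_m$ has slope between 0 and 1 for $m\ge1$. Cauchy's mean value theorem gives a point of $\Gamma_m$ where $|dy/dx|\le1$. Take m large, and denote the orbit of this point by $(x_n,x_{n-1})$, $n\ge0$. Then $x_{n+1}\sim cx_n^d$.

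Fix $\delta>0$ so small that $f'(x)/f'(x_n)$ is within $1/20$ of 1 for complex $|x-x_n|\le\delta x_n$. Suppose that the branch of Γ through $(x_n,x_{n-1})$ is a graph $y=y_n(x)$, where $y_n$ is analytic with $|y_n'|\le2$ on a disc $\mathcal B_n$ of centre $x_n$ and radius $\varrho_n\le\delta x_n$. This holds for $n=0$ with some small radius.

On this disc the derivative of $f-(q-1)y_n$, divided by $f'(x_n)$, is within $1/10$ of 1. The function is therefore univalent, and its image contains the disc of radius $0.9f'(x_n)\varrho_n$ about $x_{n+1}$. Its inverse is $y_{n+1}$, and $|y_{n+1}'|\le2$.

For m large we have $x_nf'(x_n)/x_{n+1}\ge1.9$. So the ratio $\varrho_n/x_n$ can be increased by a factor 1.7 at each step until it reaches δ. For large n we may take $\varrho_n=\delta x_n$.

For each fixed k we claim that, as $n\to\infty$,

$$y_n-\psi_k=O(x_n^{\nu_k})\quad\text{on }\mathcal B_n.\tag{28}$$

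For $k=0$ this holds because $y_n$ takes its values in $\mathcal B_{n-1}$. Assume it for k, and let $x\in\mathcal B_{n+1}$ and $y=y_{n+1}(x)\in\mathcal B_n$. Then

$$f(y)-(q-1)\psi_k(y)=x+O(x_n^{\nu_k}).$$

Apply $\psi_{k+1}$, whose derivative is $O(x^{1/d-1})$. This gives $y=\psi_{k+1}(x)+O(x_{n+1}^{\nu_{k+1}})$, which is the claim for $k+1$.

Put $\theta=x\,d/dx$. By Cauchy's estimates, the bound (28) also holds for each $\theta^j(y_n-\psi_k)$ at $x=x_n$.

### b. Absence of differential equations

The next argument adapts the one used by Grigoriev and Singer [16] to restrict the exponents of formal solutions.

**Lemma 2.** *Let $\mathcal P$ be a nonzero polynomial in $y,\theta y,\theta^2y,\dots$, whose coefficients are convergent Laurent series at infinity. Then $\mathcal P[y_n](x_n)\ne0$ for all large n.*

*Proof.* Write $\partial_j$ for the derivative with respect to the variable $\theta^jy$. We prove two statements by induction on the total degree of $\mathcal P$.

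- **(A)** For large k, the series $\mathcal P[\psi_k]$ has a nonzero leading term $c(\mathcal P)x^{e(\mathcal P)}$ that does not depend on k.
- **(B)** For large k, $e(\mathcal P)>e(\partial_j\mathcal P)+\nu_k$ whenever $\partial_j\mathcal P\ne0$.

In degree zero these statements and the lemma are clear. In positive degree, (A) and (B) hold for all nonzero partial derivatives of $\mathcal P$. Let $e=\max_je(\partial_j\mathcal P)$. By repeated use of (B), every nonzero derivative $\partial^\alpha\mathcal P$ of order $|\alpha|\ge2$ satisfies

$$e(\partial^\alpha\mathcal P)+|\alpha|\nu_k<e+\nu_k\quad\text{for large }k.$$

So the linear terms dominate the Taylor expansion about $\psi_k$. By (27),

$$\mathcal P[\psi_{k+1}]-\mathcal P[\psi_k]=a_k\Lambda(\nu_k)\,x^{e+\nu_k}+\text{lower terms},\qquad\Lambda(\nu)=\sum_{j:\,e(\partial_j\mathcal P)=e}c(\partial_j\mathcal P)\,\nu^j .\tag{29}$$

The polynomial Λ is nonzero and the $\nu_k$ are distinct. Hence $\Lambda(\nu_k)\neq0$ for large k.

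For large k, the number e and all exponents of $\mathcal P[\psi_k]$ lie in $d^{-k}\mathbb Z$, whereas $e+\nu_k$ does not. The term displayed in (29) therefore cannot cancel. So $\mathcal P[\psi_{k+1}]$ is nonzero, with leading exponent at least $e+\nu_k$. All later increments have the smaller exponents $e+\nu_l$, $l>k$, and leave the leading term unchanged. This proves (A) and (B).

Finally fix a large k. The same Taylor expansion, with (28), gives at $x=x_n$

$$\mathcal P[y_n]=\mathcal P[\psi_k]+O(x_n^{e+\nu_k})=c(\mathcal P)\,x_n^{e(\mathcal P)}\,(1+o(1)).\qquad∎$$

### c. End of the proof of the theorem

Suppose that a polynomial relation among $x$, $W$, $W^*$ and their derivatives holds just to the right of b. Regard it as a polynomial in $W^*$ and its derivatives, and suppose that at least one coefficient is not the zero function.

Substitute $W^*=\hat V'+(q-1)W-qy$. The result is a nontrivial differential equation for y, whose coefficients are analytic on $(b,\infty)$ and meromorphic at infinity.

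Apart from its initial point, Γ lies in $x>b$, and x is not constant on it. The equation is thus an identity between meromorphic functions of the parameter of Γ, and it holds along the whole curve. In particular every $y_n$ satisfies it. This contradicts Lemma 2.

Applied to relations that do not contain W, this shows that $W^*$ satisfies no algebraic differential equation. The same is true of W, by the continuation $\zeta\to-\zeta$. Consequently every nonzero polynomial relation has a coefficient that is not the zero function, and so no relation exists. Since $2\pi i\rho=W^*-W$ on the cut near b, part (iii) follows. ∎

Near b the effective force is $L=(\hat V'+(q-1)(W+W^*))/q$. So the potential of the effective 2MM also satisfies no algebraic differential equation.

## 8. Particular examples

Taking $h=1$ and $h=s$ in the equality (11) gives two sum rules:

$$\int V'd\mu=0,\qquad\int sV'(s)\,d\mu+q\int s^2d\mu=1+q\int s\,g(s)\,d\mu\ \ge\ 1.\tag{30}$$

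The last inequality holds because g is nondecreasing and has the same mean as s.

### a. Quadratic potential

Let $V=m^2x^2/2$ with $m^2>0$. Let $\omega<1/(q-1)$ solve $m^2+q=1/\omega+(q-1)\omega$, and put $R=\omega/(1-\omega^2)$. The solution of [2, 3] is

$$x=\sqrt R\,\Big(u+\frac1u\Big),\qquad W=\frac1{u\sqrt R},\qquad y=\sqrt R\,\Big(\omega u+\frac1{\omega u}\Big).$$

Substitution in (7) shows that F acts as $u\mapsto u/\omega$. Here Γ is an arc of a hyperbola, so the assumption on the degree cannot be dropped.

### b. Convex potentials

If V is convex, the first sum rule gives $V'(b)\ge0$, and (5) follows. The theorem therefore applies to **every master field of every convex polynomial of degree above two, in every dimension D > 1**. This includes

$$V=\tfrac12m^2x^2+\tfrac14\lambda x^4\tag{31}$$

for all $m^2\ge0$ and $\lambda>0$, with or without higher even powers with positive coefficients.

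### c. Double well

Take $m^2<0$ and $\lambda>0$ in (31). The minima are at $\pm v$, where $v^2=-m^2/\lambda$. Condition (5), or its mirror image, holds whenever the spectrum is not contained in $(-v,v)$. This is guaranteed in two cases.

- *The spectrum lies on one side of the origin*, as in a Higgs vacuum. The first sum rule then forces it to extend beyond the minimum on that side.
- *The couplings satisfy $\lambda\ge2D|m^2|$.* If the spectrum lay in $(-v,v)$, the left side of the second sum rule would be less than $qv^2\le1$, which is impossible.

### d. Cubic potential

Let $V=\frac12m^2x^2+\frac13\lambda x^3$ with $m^2,\lambda>0$. Consider a metastable master field lying to the right of the barrier at $-m^2/\lambda$. The first sum rule gives $b>0$, so (5) holds and the theorem applies.

## 9. Related work and open cases

### a. Functional equations

The symmetry of $\Gamma_0$ is the real counterpart of Matytsin's equation $G_+(G_-(x))=x$ [6]. Matytsin and Zaugg [17] applied that equation to the infinite chain, D = 1. There the term containing W drops out of (7), and F is an area-preserving Hénon map.

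Polynomial Hénon maps are known to have no invariant algebraic curves [18], and this suggested our approach. For D > 1, however, F contains the unknown resolvent and has a cut. The estimate (25) is what keeps the orbit away from that cut.

### b. The known solutions

The argument shows why the solved cases are exceptional. For the ordinary 2MM, D = 1/2, the factor $q-1$ vanishes and the sequence (27) stops after its first term. For the logarithmic potential [7, 8], the function $\hat V'$ is bounded at infinity, so no roots of x are generated. In [5] the effective force L is chosen to be a polynomial. By section 7c, this cannot correspond to a bare potential covered by the theorem.

### c. What is not proved

Condition (5) is needed for our proof. We do not know whether the double well with $\lambda<2D|m^2|$ has a master field contained strictly between its minima; such a master field would not be covered. We also do not treat negative quartic coupling, the regime of the critical behaviour discussed in [4, 19]. In that regime Γ may return to the cut. Finally, the theorem concerns the dependence on the spectral variable at fixed couplings, and makes no claim about the free energy as a function of the couplings.
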